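# On complete commuting families in quantized enveloping algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $\mathfrak g$ be a complex semisimple Lie algebra, $\mathfrak b$ a Borel subalgebra, and $U_q(\mathfrak g)$ the Drinfeld–Jimbo algebra over $\mathbb C(q)$. In every type we construct $\dim\mathfrak b$ commuting, algebraically independent elements of $U_q(\mathfrak g)$, and we show that this number is optimal. At $q=1$ they freely generate a limit of shift of argument subalgebras of $U(\mathfrak g)$. Their joint spectrum is simple on each finite dimensional simple module. This solves the existence form of Vinberg's problem for quantum groups, and extends the quantum Gelfand–Tsetlin family from type A to all types.*

## 0. Introduction.

**0.1.** Let $G$ be the adjoint group of $\mathfrak g$, and put $b=\dim\mathfrak b$. A Poisson commutative subalgebra of $S(\mathfrak g)$ has transcendence degree at most $b$. Mishchenko and Fomenko [19] reached this bound by differentiating the invariants along a regular $\mu\in\mathfrak g$.

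Vinberg [24] asked for commutative subalgebras of $U(\mathfrak g)$ quantizing theirs. These *shift of argument algebras* $\mathcal A_\mu$ were built in [21] and [10] from the Feigin–Frenkel center [8]. They exist for all $\mu\in\mathfrak g$, and their definition is recalled in the Appendix.

**0.2.** The generalizations of the Gelfand–Tsetlin algebra are limits of the $\mathcal A_\mu$. Mark one vertex in each connected subdiagram of the Dynkin diagram, and define $\mathcal A(\mathfrak g)\subset U(\mathfrak g)$ by induction.

If $\mathfrak g$ is simple, let $\omega$ be the fundamental coweight of the marked vertex, $\mathfrak l$ its centralizer, and $\mathfrak l'=[\mathfrak l,\mathfrak l]$. Then $\mathcal A(\mathfrak g)$ is generated by $\mathcal A_\omega$ and $\mathcal A(\mathfrak l')$. For a general $\mathfrak g$, take the product over the simple ideals.

The next result is due to Halacheva, Kamnitzer, Rybnikov and Weekes, after Shuvalov [22] and Feigin–Frenkel–Rybnikov [9].

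**Theorem.** [14, §§10–11] *$\mathcal A(\mathfrak g)$ is a polynomial algebra on $b$ generators. On each finite dimensional simple $\mathfrak g$-module it is diagonalizable, with one-dimensional joint eigenspaces.*

We call the last property *simple spectrum*.

**0.3.** For quantum groups the corresponding questions are the following.

**Problem 1.** Find the largest transcendence degree of a commutative subalgebra of $U_q(\mathfrak g)$.

**Problem 2.** Find a commutative subalgebra of $U_q(\mathfrak g)$ which deforms a complete family of shift of argument type.

Over $\mathbb C[[q-1]]$, Problem 2 is empty, since the completed quantum group is a trivial deformation of $U(\mathfrak g)$ as an algebra [7]. But this produces infinite series, not elements of $U_q(\mathfrak g)$.

In type A, the quantum Gelfand–Tsetlin algebra is a solution, see [23]. One can also use Jimbo's evaluation homomorphism [17]. Gavrilik and Klimyk [12] have Gelfand–Tsetlin bases for a deformation of $U(\mathfrak{so}_N)$, which is not the Drinfeld–Jimbo one. In general the Casimir elements of a Levi chain are too few, and outside type A there is no evaluation homomorphism. We know of no earlier solution for general $\mathfrak g$.

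**0.4.** Let $\theta$ be the highest root of a connected diagram. Call a vertex, with coweight $\omega$, *admissible* if

$$\text{(a)}\ \ \langle\theta,\omega\rangle=1,\qquad\text{or}\qquad\text{(b)}\ \ \omega=\theta^\vee .$$

Case (a) occurs in all types but $G_2,F_4,E_8$, and case (b) in all types but A. So all marked vertices can be chosen admissible.

**Theorem 1.** *Let $\mathfrak g$ be semisimple, with admissible marked vertices. There are $g\in G$ and pairwise commuting $y_1,\dots,y_b\in U_q(\mathfrak g)$, regular at $q=1$, with these properties.*

*(i) The $y_i$ are algebraically independent, and their values at $q=1$ freely generate $g\cdot\mathcal A(\mathfrak g)$.*

*(ii) Over an algebraic closure of $\mathbb C(q)$, they have simple spectrum on every simple module $V_q(\lambda)$, $\lambda$ dominant integral.*

*(iii) Their centralizer is commutative. It is therefore the only maximal commutative subalgebra containing them.*

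*Moreover, no $b+1$ commuting elements of $U_q(\mathfrak g)$ are algebraically independent.*

The theorem concerns the limit algebras $\mathcal A(\mathfrak g)$. We do not claim a deformation of $\mathcal A_\mu$ for regular $\mu$.

**0.5.** The proof has two steps. The first takes place in the subalgebra $H$ of the quantum loop algebra which deforms $U(\mathfrak g[t])$. Traces of the product of a finite and an affine R-matrix generate a commutative algebra $\mathcal B\subset H$.

**Theorem 2.** *$\mathcal B$ specializes at $q=1$ onto the universal Gaudin subalgebra of $U(\mathfrak g[t])$.*

The traces are modelled on [7] and [11]; see [13] for related algebras in type A. Ilin and Rybnikov [15] proved the Yangian counterpart of Theorem 2, and we follow them in recognizing the Gaudin algebra as a centralizer. In degree zero, Theorem 2 is the specialization of the center. There, the classical generators are recovered from combinations of quantum traces divided by powers of $q-1$, as in Caldero [1, 2.2].

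**0.6.** The second step replaces evaluation. We write $H=B\rtimes U_q(\mathfrak g)$, where $B$ deforms $U(t\mathfrak g[t])$. Every $\mu\in\mathfrak g$ defines a character of $t\mathfrak g[t]$, but the quadratic relations of $B$ obstruct its deformation. In case (a) the obstruction vanishes for $\mu=\omega$. In case (b) we remove it by allowing twisted characters, with values in the Cartan part of $U_q(\mathfrak g)$.

## 1. Preliminaries and notations.

**1.1.** Until Section 4, $\mathfrak g$ is simple of rank $n\ge2$. Let $\mathfrak h$ be a Cartan subalgebra, $\alpha_1,\dots,\alpha_n$ the simple roots, $Q$ the root lattice, and $2\rho$ the sum of the positive roots. Fix an invariant form for which each $(\alpha_i,\alpha_i)$ is a positive even integer, and dual bases $(x_a)$, $(x^a)$ of $\mathfrak g$.

We identify $\mathfrak g[t]^*$ with $\mathfrak g[[z]]$, where $\xi=\sum\xi_mz^m$ sends $xt^m$ to $(\xi_m,x)$. For an invariant polynomial $\Phi$ on $\mathfrak g$, write $\Phi(\xi)=\sum\Phi_m(\xi)z^m$. Let $\mathcal P\subset S(\mathfrak g[t])$ be the algebra generated by all the $\Phi_m$. Put

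$$\Omega=\sum_a x_a\cdot x^at,\qquad \mathcal G=\{y\in U(\mathfrak g[t])^{\mathfrak g}:[y,\Omega]=0\}.$$

We take $\mathcal G$ as the definition of the universal Gaudin algebra.

For $\mu\in\mathfrak g$, let $\chi_\mu$ be the character $xt^m\mapsto\delta_{m1}(\mu,x)$ of $U(t\mathfrak g[t])$. Define

$$\Psi_\mu:U(\mathfrak g[t])\to U(\mathfrak g),\qquad \Psi_\mu(cu)=\chi_\mu(c)u\quad\big(c\in U(t\mathfrak g[t]),\ u\in U(\mathfrak g)\big).$$

Antipodes are denoted by $S$, and $\mathrm{gr}$ refers to the PBW filtration. The Appendix proves

$$\mathrm{gr}\,\mathcal G\subset\mathcal P,\qquad \mathcal A_\mu\subset S\Psi_\mu(\mathcal G).\tag{1.1.1}$$

**1.2.** Let $\mathbb K=\mathbb C(q)$. The algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i$ $(1\le i\le n)$ and $K_\beta$ $(\beta\in Q)$. As in [16], with $K_i=K_{\alpha_i}$,

$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$

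The $K_\beta$ span $U^0$, and $\mathrm{ad}(u)x=u_{(1)}xS(u_{(2)})$. All modules are of type 1.

The quantum loop algebra $\hat U$ has two more generators $E_0,F_0$, with $\alpha_0=-\theta$ and $K_0=K_{-\theta}$. It is graded by $\deg E_0=1$, $\deg F_0=-1$, $\deg U=0$. Let $H$ be the Hopf subalgebra generated by $U$ and $E_0$, and $H^U$ the centralizer of $U$ in $H$.

**1.3.** Put $\hbar=q-1$ and $A=\mathbb C[q]_{(\hbar)}$. The $A$-forms $U_A\subset H_A\subset\hat U_A$ are generated by the relevant $E_i,F_i$, the $K_\beta$ and the $(K_\beta-1)/\hbar$. Modulo $\hbar$ they become the Hopf algebras $U(\mathfrak g)$, $U(\mathfrak g[t])$ and $U(\mathfrak g[t^{\pm1}])$, and $E_0$ becomes $e_{-\theta}t$; see [2], [6].

Reduction modulo $\hbar$ is written with a bar. "Regular at $q=1$" means "in the $A$-form". The *specialization* $\overline C$ of a subalgebra $C\subset H$ is the image of $C\cap H_A$.

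Call a finite dimensional $\hat U$-module $V$ *good* if its weights lie in $Q$, and it has a $\hat U_A$-lattice whose reduction has as composition factors only evaluation modules at $t=1$.

The fundamental modules of $\hat U$ have such lattices, for a suitable spectral parameter. Indeed, their reductions are quotients of Weyl modules supported at one point [3]. Their tensor products with highest weight in $Q$ are therefore good. By triangularity, *the characters of good modules span the regular class functions on $G$*.

**1.4.** Let $R$ and $\mathcal R$ be the universal R-matrices of $U$ and $\hat U$ [6]. We take first legs in the negative Borel part and second legs in the positive one. Thus, for weight vectors $v,v'$ of weights $\beta,\beta'$,

$$R(v\otimes v')=q^{(\beta,\beta')}v\otimes v'+\text{terms of weights }(\beta-\nu,\beta'+\nu),\ \nu>0.\tag{1.4.1}$$

Both satisfy $R\Delta=\Delta^{op}R$, $(\Delta\otimes1)R=R_{13}R_{23}$ and $(1\otimes\Delta)R=R_{13}R_{12}$.

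For a good module $(V,\pi)$, put $\pi_z(x)=z^{-\deg x}\pi(x)$ and

$$L^-=(\pi\otimes1)R_{21},\qquad L^+=(\pi_z\otimes1)\mathcal R .$$

These are matrices over $H[[z]]$, and the coefficient of $z^m$ has entries of degree $m$.

In a basis of the lattice, the quasi-classical expansion of the R-matrices [6] reads $L^\pm=1+\hbar\,\ell^\pm$. Here $\ell^\pm$ has entries in $H_A[[z]]$, killed by the counit $\varepsilon$. The coefficients of $\bar\ell^{\pm}$ come from $\mathfrak g[t^{-1}]\otimes\mathfrak g[t]$, and

$$\bar\ell^-+\bar\ell^+=2\sum_{m\ge0}z^m\sum_a x_at^{-m}\otimes x^at^m.\tag{1.4.2}$$

## 2. Transfer matrices and specialization.

**2.1.** For a good module $V$, set

$$t_V(z)=(\mathrm{tr}_V\otimes1)\big((K_{2\rho}\otimes1)L^-L^+\big)\in H[[z]].$$

Let $\mathcal B$ be the $\mathbb K$-algebra generated by the coefficients of all these series.

**Proposition.** *$\mathcal B$ is a commutative subalgebra of $H^U$.*

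*Proof.* The product $R_{21}\mathcal R$ commutes with $\Delta(U)$. By the invariance of the quantum trace [7], $t_V(z)$ commutes with $U$.

Let $(W,\pi')$ be a second good module. We have

$$(\Delta\otimes1)(R_{21}\mathcal R)=R_{32}\,(R_{31}\mathcal R_{13})\,\mathcal R_{23}.$$

Apply $\pi_z\otimes\pi'_w\otimes1$ and take the quantum trace over $V$. The middle factor becomes $t_V(z)$. It commutes with $R_{32}$, whose entries lie in $U$. Taking the trace over $W$, we find that $t_V(z)t_W(w)$ is the quantum trace of $R_{21}\mathcal R$ in the representation $(\pi_z\otimes\pi'_w)\Delta$.

Likewise, $t_W(w)t_V(z)$ is its quantum trace in $(\pi_z\otimes\pi'_w)\Delta^{op}$. The two representations are conjugate by $(\pi_z\otimes\pi'_w)\mathcal R$, an invertible power series in $z/w$. So the traces agree. ◇

**2.2.** To control the order of vanishing at $q=1$ we use Drinfeld's maps [6]

$$\delta_k=(\mathrm{id}-\varepsilon)^{\otimes k}\circ\Delta^{(k)}:H\to H^{\otimes k},\qquad\delta_0=\varepsilon .$$

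Let $H'$ be the set of $a\in H_A$ with $\delta_k(a)\in\hbar^kH_A^{\otimes k}$ for all $k$. It is an $A$-subalgebra, because $\delta_k(aa')=\sum_{I\cup J=\{1,\dots,k\}}\delta_I(a)\delta_J(a')$, where $\delta_I$ is $\delta_{|I|}$ placed in the positions $I$. For $a\in H'$, let $\sigma_k(a)$ be the reduction of $\hbar^{-k}\delta_k(a)$.

In a classical enveloping algebra, $y$ has PBW degree at most $k$ exactly when $\delta_{k+1}(y)=0$. In that case $\delta_k(y)$ is the polarization of $k!\,\mathrm{gr}_k\,y$. Consequently, if $a=\hbar^kc\in H'$ with $c\in H_A$, then

$$\bar c\text{ has PBW degree}\le k,\qquad \sigma_k(a)(\xi,\dots,\xi)=k!\,(\mathrm{gr}_k\bar c)(\xi).\tag{2.2.1}$$

**Lemma.** *Let $\Phi$ be an invariant polynomial, homogeneous of degree $d$, and let $m\ge0$. There is $a\in\mathcal B\cap H'$, of degree $m$, with $\sigma_k(a)=0$ for $k<d$ and $\sigma_d(a)(\xi,\dots,\xi)=d!\,\Phi_m(\xi)$.*

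*Proof.* Indicating the copies of $H$ by subscripts, we have

$$(1\otimes\Delta^{(k)})(L^-L^+)=L_1^-\cdots L_k^-\,L_k^+\cdots L_1^+ .$$

Substitute $L^\pm=1+\hbar\ell^\pm$ and expand. The map $(\mathrm{id}-\varepsilon)^{\otimes k}$ retains exactly the monomials in which every subscript occurs. So the coefficients of $t_V(z)$ lie in $H'$, and $\sigma_k$ comes from the monomials in which every subscript occurs once.

A trace depends only on composition factors, so we may put $t=1$ in the first legs. For $\xi\in\mathfrak g[[z]]$, let $\xi^\pm\in\mathfrak g[[z]]$ be the resulting value of $(1\otimes\xi)\bar\ell^\pm$. By (1.4.2), $\xi^-+\xi^+=2\xi$. Regard the character $\chi_V$ as a linear form on $U(\mathfrak g)$. Then

$$\sigma_k(t_V(z))(\xi_{(1)},\dots,\xi_{(k)})=\chi_V\Big(\sum_{J\subset\{1,\dots,k\}}\ \prod_{j\in J}^{\rightarrow}\xi_{(j)}^-\prod_{j\notin J}^{\leftarrow}\xi_{(j)}^+\Big).$$

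The argument of $\chi_V$ has PBW degree at most $k$, and its symbol of degree $k$ is $2^k\xi_{(1)}\cdots\xi_{(k)}$.

Regular functions on a maximal torus realize every finite jet at the identity. Average over the Weyl group and use Chevalley restriction. By 1.3, some complex combination $\chi=\sum c_V\chi_V$ of good characters then satisfies

$$\chi(\exp x)=2^{-d}\Phi(x)+O(x^{d+1}).$$

So $\chi$ vanishes in PBW degree less than $d$, and $\chi(x^d)=2^{-d}d!\,\Phi(x)$. Take for $a$ the coefficient of $z^m$ in $\sum c_Vt_V(z)$. ◇

**2.3.** We now prove Theorem 2.

**Theorem.** $\overline{\mathcal B}=\mathcal G$.

*Proof.* First apply Lemma 2.2 with $\Phi(x)=\frac12(x,x)$ and $m=1$. If $a=\hbar^kc$ with $k\le1$ and $c\in H_A$, then $\bar c$ is a scalar by (2.2.1). It has degree one in $t$, so it is zero. Hence $a=\hbar^2c$ with $c\in H_A$.

Now $\bar c-\Omega$ is an invariant element of $\mathfrak gt$, hence zero. Thus $\Omega\in\overline{\mathcal B}$, and Proposition 2.1 gives $\overline{\mathcal B}\subset\mathcal G$.

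By (1.1.1), it remains to show that $\mathcal P\subset\mathrm{gr}\,\overline{\mathcal B}$. We prove the following by induction on $d$.

**Claim.** *For each $f\in\mathcal P$, homogeneous of polynomial degree $d$, there is $c\in\mathcal B\cap H_A$ with $\hbar^dc\in H'$ and $\mathrm{gr}_d\,\bar c=f$.*

The case $d=0$ is clear. The property passes to sums and products, so we may assume $f=\Phi_m$. Take $a$ from Lemma 2.2. If $a\in\hbar^dH_A$, we conclude by (2.2.1).

Otherwise $a=\hbar^kc$ with $k<d$ and $\bar c\ne0$. Since $\sigma_k(a)=0$, the PBW degree $j$ of $\bar c$ is less than $k$. Since $\bar c\in\mathcal G$, its symbol lies in $\mathcal P$. By induction, there is $c'\in\mathcal B\cap H_A$ with $\hbar^jc'\in H'$ whose reduction has the same symbol.

Replace $a$ by $a-\hbar^kc'$. No $\sigma_i(a)$ changes, because $\hbar^kc'\in\hbar H'$. Either $k$ increases, or $k$ is unchanged and $j$ decreases. After finitely many steps, $a\in\hbar^dH_A$. ◇

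## 3. Twisted characters and commuting elements.

**3.1.** Let $M=V_q(\theta)$, with lowest weight vector $v$, and put $q_0=q^{(\theta,\theta)/2}$. Since $n\ge2$, each $\langle\alpha_i,\theta^\vee\rangle$ is $0$ or $1$. When it is $1$, set

$$s_i=E_iv\otimes v-q_0\,v\otimes E_iv .$$

Let $\mathsf N\subset M\otimes M$ be the submodule generated by the $s_i$, and let $B=T(M)/(\mathsf N)$. Write $\check R$ for $R$ followed by the flip.

**Lemma.** *(i) $H\simeq B\rtimes U$, with $v$ corresponding to $E_0$.*

*(ii) $\check R$ acts on $\mathsf N$ by $-1$.*

*(iii) Let $M_A=U_Av$. The reduction $\mathfrak r$ of $\mathsf N\cap(M_A\otimes M_A)$ is contained in the kernel of the bracket $\Lambda^2\mathfrak g\to\mathfrak g$.*

*Proof.* By the triangular decomposition, $H$ is presented by the relations of $\hat U$ which do not involve $F_0$. Three of the families involving $E_0$ say that it has weight $-\theta$, that $\mathrm{ad}(F_i)E_0=0$, and that $\mathrm{ad}(E_i)^{1+\langle\theta,\alpha_i^\vee\rangle}E_0=0$. These are the defining relations of $M$, so they give $T(M)\rtimes U$.

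The remaining relations are

$$E_iE_0^2-(q_0+q_0^{-1})E_0E_iE_0+E_0^2E_i=0,\qquad\langle\alpha_i,\theta^\vee\rangle=1.$$

As $\mathrm{ad}(E_i)E_0=E_iE_0-q_0^{-1}E_0E_i$, the left side is $s_i$. This proves (i).

The weight space of $M\otimes M$ containing $s_i$ has dimension two. The formula for $\Delta F_i$ shows that its lowest weight vectors form the line $\mathbb Ks_i$. So $s_i$ is an eigenvector of $\check R$. By (1.4.1), the coefficient of $v\otimes E_iv$ in $\check Rs_i$ is $q^{(\theta,\theta-\alpha_i)}=q_0$. The eigenvalue is thus $-1$, whence (ii).

The $\bar s_i$ are lowest weight vectors, and they generate $\mathfrak r$ by comparison of dimensions. They are skew, and their weights $\alpha_i-2\theta$ are not weights of $\mathfrak g$. This gives (iii). ◇

**3.2.** For $\beta\in Q$, let $\tau_\beta$ be the automorphism $K_\nu\mapsto q^{(\nu,\beta)}K_\nu$ of $U^0$.

**Definition.** A *twisted character* of $B$ is a linear map $\psi:B\to U^0$ with $\psi(1)=1$ and

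$$\psi(cc')=\tau_\beta(\psi(c))\,\psi(c')\qquad\text{for }c'\text{ of weight }\beta .$$

This rule extends any linear map $M\to U^0$ to $T(M)$. The extension descends to $B$ as soon as it vanishes on $\mathsf N$.

Given $\psi$, define $\Psi:H\to U$ by $\Psi(cu)=\psi(c)u$ for $c\in B$, $u\in U$. The next lemma is a variant of Lepowsky's antihomomorphism [18].

**Lemma.** *For $x\in H$ and $y\in H^U$, we have $\Psi(xy)=\Psi(y)\Psi(x)$.*

*Proof.* We may assume $x=cu$. As $y$ has weight zero, write $y=\sum c_ju_j$, with $c_j\in B$ and $u_j\in U$ of weights $\beta_j$ and $-\beta_j$. Then $xy=cyu=\sum cc_ju_ju$. For $f\in U^0$ we have $\tau_{\beta_j}(f)u_j=u_jf$. Hence

$$\Psi(xy)=\sum\psi(c_j)\,\tau_{\beta_j}(\psi(c))\,u_ju=\sum\psi(c_j)u_j\,\psi(c)u=\Psi(y)\Psi(x).\qquad\diamond$$

**3.3.** Fix an admissible vertex, with $\omega,\mathfrak l,\mathfrak l'$ as in 0.2, and let $U'=U_q(\mathfrak l')\subset U$.

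**Proposition.** *There is a twisted character $\psi$ of $B$ such that*

*(i) $\psi(\mathrm{ad}(u)c)=\varepsilon(u)\psi(c)$ for $u\in U'$, and the values of $\psi$ commute with $U'$;*

*(ii) $\psi(M_A)\subset U_A$, and the reduction of $\psi$ on $M_A/\hbar M_A=\mathfrak gt$ is $xt\mapsto(\mu,x)$.*

*Here $\mu=\omega$ in case (a), and $\mu\in\omega+\mathbb Ce_{-\theta}$ in case (b).*

*Proof.* The eigenspaces $\mathfrak g_j$ of $\mathrm{ad}\,\omega$, $j\neq0$, are simple $\mathfrak l$-modules. Also $(\Lambda^2\mathfrak l)^{\mathfrak l}=0$, since the center of $\mathfrak l$ is a line. So, with $(e_\alpha,e_{-\alpha})=1$, a basis of $(\Lambda^2\mathfrak g)^{\mathfrak l}$ is given by

$$w_j=\sum_{\langle\alpha,\omega\rangle=j}e_\alpha\wedge e_{-\alpha},$$

with $j=1$ in case (a), and $j=1,2$ in case (b). Each $w_j$ has nonzero bracket, as one sees by pairing it with $\omega$.

Let $\mathsf N_0$ be the space of $U'$-invariant vectors of weight zero in $\mathsf N$. It has the dimension of $\mathfrak r^{\mathfrak l}$. By Lemma 3.1 (iii), $\mathsf N_0=0$ in case (a). In case (b), $\dim\mathsf N_0\le1$, and every nonzero element of $\mathfrak r^{\mathfrak l}$ involves $w_2=e_\theta\wedge e_{-\theta}$.

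Let $f_0$ be the $U'$-invariant linear form of weight zero on $M$, scaled so that $f_0(M_A)=A$ and $\bar f_0=(\omega,\cdot)$.

*Case (a).* Take $\psi=f_0$ on $M$. The form $f_0\otimes f_0$ is $U'$-invariant of weight zero. It vanishes on $\mathsf N$, because $\mathsf N_0=0$.

*Case (b).* Let $f_\pm$ be linear forms supported on the weight spaces $M_{\pm\theta}$, with $f_\pm(M_A)=A$. They are $U'$-invariant, and $K_\theta$ commutes with $U'$. For some $\gamma\in A$, to be chosen below, define on $M$

$$\psi=f_0+f_++\gamma\,(1-K_\theta)f_- .\tag{3.3.1}$$

On $T(M)$, $\psi$ is a combination of tensor products of invariant forms, with coefficients in $\mathbb K[K_\theta]$. This gives (i), and (ii) holds since $\overline{K_\theta}=1$. It remains to arrange that $\psi(w)=0$ for every weight vector $w\in\mathsf N$.

The weights $\pm2\theta$ do not occur in $\mathsf N$, so only the weights $\theta,-\theta,0$ matter. Write $w_{\beta,\beta'}$ for the component of $w$ in $M_\beta\otimes M_{\beta'}$. If $\beta=\theta$ or $\beta'=-\theta$, the extra terms in (1.4.1) do not contribute to $(Rw)_{\beta,\beta'}$. Lemma 3.1 (ii) then gives

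$$w_{\beta',\beta}=-q^{(\beta,\beta')}\,\mathrm{flip}(w_{\beta,\beta'}).\tag{3.3.2}$$

If $w$ has weight $\theta$, only $w_{\theta,0}$ and $w_{0,\theta}$ contribute to $\psi(w)$, and their contributions cancel by (3.3.2). The same holds in weight $-\theta$, for $w_{0,-\theta}$ and $w_{-\theta,0}$.

Let $w$ have weight zero. By invariance, we may assume that it spans $\mathsf N_0$. Scale it to lie in $M_A\otimes M_A$, with $\bar w\ne0$. Put

$$p=q^{-(\theta,\theta)},\qquad\kappa=(f_+\otimes f_-)(w),\qquad\kappa'=(f_0\otimes f_0)(w).$$

Since $\tau_\theta(K_\theta)=p^{-1}K_\theta$, (3.3.2) yields

$$\psi(w)=\kappa\gamma\big[(1-K_\theta)-p\,(1-p^{-1}K_\theta)\big]+\kappa'=\kappa\gamma(1-p)+\kappa' .$$

Now $\kappa$ is a unit of $A$, because $\bar w$ involves $w_2$. Also $\kappa'\in\hbar A$, because $\bar w$ is skew. Finally, $1-p$ generates $\hbar A$. So $\gamma=-\kappa'/\big(\kappa(1-p)\big)$ lies in $A$ and gives $\psi(w)=0$. If $\mathsf N_0=0$, any $\gamma$ works. ◇

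**3.4. Theorem.** *The algebra $C_\omega=S\Psi(\mathcal B)\subset U$ is commutative and commutes with $U'$. Its specialization contains $g_1\cdot\mathcal A_\omega$, for some $g_1\in G$ fixing $\mathfrak l'$ pointwise.*

*Proof.* Commutativity follows from Proposition 2.1 and Lemma 3.2.

The map $\Psi$ is right $U$-linear. It is left $U'$-linear by Proposition 3.3 (i), since $uc=(\mathrm{ad}(u_{(1)})c)\,u_{(2)}$. So $\Psi(H^U)$ commutes with $U'$, and so does its image under $S$.

The form $H_A$ is spanned by the products $m_1\cdots m_ku$, with $m_j\in M_A$ and $u\in U_A$. Each $\tau_\beta$ fixes the $K_\nu$ modulo $\hbar$. By the formulas for $\psi$, it follows that $\Psi(H_A)\subset U_A$ and that $\Psi$ reduces to $\Psi_\mu$. Theorem 2.3 and (1.1.1) now give

$$\overline{C_\omega}\supset S\Psi_\mu(\mathcal G)\supset\mathcal A_\mu .$$

In case (a), take $g_1=1$. In case (b), $\mu=g_1\omega$ for some $g_1\in\exp(\mathbb C\,\mathrm{ad}\,e_{-\theta})$, and this group fixes $\mathfrak l'$ pointwise. In both cases $\mathcal A_\mu=g_1\cdot\mathcal A_\omega$. ◇

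## 4. Complete families.

**4.1.** Now $\mathfrak g$ is semisimple. We prove (i)–(iii) of Theorem 1.

*Proof.* We first construct a commutative subalgebra $C\subset U_q(\mathfrak g)$ with $\overline C\supset g\cdot\mathcal A(\mathfrak g)$ for some $g\in G$. We use induction on the rank. Taking tensor products, we may assume that $\mathfrak g$ is simple.

In rank one, $\mathcal A(\mathfrak g)$ is generated by $\mathfrak h$ and the Casimir element. With $q_1=q^{(\alpha_1,\alpha_1)/2}$, take the commuting elements of $U_A$

$$\frac{K_1-1}{\hbar},\qquad F_1E_1+\frac{(K_1-1)(q_1-q_1^{-1}K_1^{-1})}{(q_1-q_1^{-1})^2}.$$

In higher rank, let $C'\subset U_q(\mathfrak l')$ and $g'$ be given by induction, with $g'$ lifted to the connected subgroup of $G$ with Lie algebra $\mathfrak l'$. By Theorem 3.4, $C_\omega$ and $C'$ generate a commutative algebra $C$. Put $g=g_1g'$. Since $g'$ fixes $\omega$ and $g_1$ fixes $\mathfrak l'$,

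$$g\cdot\mathcal A_\omega=g_1\cdot\mathcal A_\omega\subset\overline C,\qquad g\cdot\mathcal A(\mathfrak l')=g'\cdot\mathcal A(\mathfrak l')\subset\overline C .$$

This completes the induction.

By Theorem 0.2, $g\cdot\mathcal A(\mathfrak g)$ has $b$ free generators. Lift them to $y_1,\dots,y_b\in C\cap U_A$. A nonzero relation among the $y_i$ could be scaled to have coefficients in $A$, not all in $\hbar A$. It would reduce to a nonzero relation among the $\bar y_i$. This proves (i).

The module $V_q(\lambda)$ has a $U_A$-lattice which reduces to the simple module $V(\lambda)$. By Theorem 0.2, some complex linear combination of the $\bar y_i$ has distinct eigenvalues on $V(\lambda)$. The characteristic polynomial of the same combination of the $y_i$ has a discriminant which is nonzero at $q=1$. This proves (ii).

By (ii), two elements commuting with all the $y_i$ commute on every $V_q(\lambda)$. The annihilators of these modules intersect in zero [16, 5.11]. This proves (iii). ◇

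**4.2.** The last assertion of Theorem 1 follows from a count of leading terms. The linear system below is of the kind used by De Concini and Procesi [5]. For the leading terms of the center, compare the root packages of [1, 3.1].

**Proposition.** *A commutative subalgebra of $U_q(\mathfrak g)$ has transcendence degree at most $b$.*

*Proof.* Let $n$ be the rank, and let $\beta_1,\dots,\beta_N$ be the positive roots in a convex order, so that $b=N+n$. Consider the PBW monomials $F^fK_\lambda E^e$. Order them by the De Concini–Kac degree, and break ties by a total group order on $Q$. Each nonzero element then has a leading exponent $(f,\lambda,e)$.

In the associated graded algebra [4, 1.7], the $E$'s commute with the $F$'s, and the $K_\lambda$ act by weights. For a fixed sign $\epsilon$ and all $l>k$,

$$E_{\beta_l}E_{\beta_k}=q^{\epsilon(\beta_k,\beta_l)}E_{\beta_k}E_{\beta_l},$$

and similarly for the $F$'s. These relations define a skew form on $\mathbb Q^{2N+n}$. Commuting elements have orthogonal leading exponents.

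Let $(f,\lambda,e)$ be in the radical of the form. Pairing with the $K$'s gives $\sum e_k\beta_k=\sum f_k\beta_k$; call this vector $\nu$. Pairing with $E_{\beta_k}$ gives

$$e_k(\beta_k,\beta_k)=\Big(\nu+\epsilon\lambda-2\sum_{l<k}e_l\beta_l,\ \beta_k\Big).$$

So $\nu+\epsilon\lambda$ determines $e$, hence $\nu$ and $\lambda$. The analogous triangular system then determines $f$. Thus the radical has dimension at most $n$, and an isotropic subspace has dimension at most $N+n$.

Take $d$ commuting, algebraically independent elements. The polynomials of degree at most $D$ in them form a space of dimension $\binom{D+d}{d}$, which therefore has that many distinct leading exponents. These lie in a fixed isotropic subspace. Their coordinates are $O(D)$, since straightening a word of length $\ell$ in the generators produces exponents $O(\ell)$. Hence $\binom{D+d}{d}=O(D^b)$, and $d\le b$. ◇

**4.3.** We end with some properties of the eigenbases.

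**Remark 1.** By construction, the $y_i$ commute with the center of $U_q(\mathfrak l')$ for each $\mathfrak l'$ met in the induction. So every joint eigenvector lies in one isotypic component for each of these subalgebras.

**Remark 2.** If only vertices of kind (a) are used, then $g=1$ and the $y_i$ have weight zero, so the eigenvectors are weight vectors. This can be arranged unless $\mathfrak g$ has a factor $G_2$, $F_4$ or $E_8$. At a vertex of kind (b), the family does not commute with $K_\theta$.

**Example 1.** For $\mathfrak{sl}_{n+1}$, mark the last vertex of every subdiagram. By the two remarks, the eigenbasis is the quantum Gelfand–Tsetlin basis.

**Example 2.** For $E_8$, one may use the chain

$$E_8\supset E_7\supset E_6\supset D_5\supset A_4\supset A_3\supset A_2\supset A_1 .$$

The first step uses (3.3.1), and the others are of kind (a). The Casimir elements of the chain, together with the Cartan part, supply at most $44$ independent elements. Theorem 1 supplies $128$.

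## Appendix

We prove (1.1.1). Both statements are known in close forms, see [15] and [10]. The proofs fix our conventions.

**Lemma A1.** *If $f\in S(\mathfrak g[t])^{\mathfrak g}$ Poisson commutes with the symbol $(\xi_0,\xi_1)$ of $\Omega$, then $f\in\mathcal P$. In particular, $\mathrm{gr}\,\mathcal G\subset\mathcal P$.*

*Proof.* Up to sign, the Hamiltonian field of $(\xi_0,\xi_1)$ is $\xi\mapsto[\xi_1,\xi]+z^{-1}[\xi_0,\xi]$. The first term kills invariants. So $f$ is killed by $X:\xi\mapsto z^{-1}[\xi_0,\xi]$.

For $y\in\mathfrak g$, let $X_{y,k}$ be the field $\xi\mapsto z^k[y,\xi]$. It kills $f$ for large $k$. Suppose that $k\geq1$ and that all $X_{y,j}$ with $j\ge k$ kill $f$. Up to sign, $[X,X_{y,k}]$ is

$$\xi\mapsto z^{k-1}[[\xi_0,y],\xi].$$

So $X_{y,k-1}f$ vanishes at $\xi$ when $y\in[\xi_0,\mathfrak g]$.

Let $\xi_0$ be regular semisimple, and let $y$ commute with it. Then $y$ is a combination of gradients of invariants at $\xi_0$. The same combination at $\xi$ is a series $y(z)$ which commutes with $\xi$, and $y(0)=y$. Hence $z^{k-1}[y,\xi]=z^{k-1}[y-y(z),\xi]$ also kills $f$ at $\xi$.

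By density and descending induction, $f$ is invariant under $\mathfrak g[[z]]$. By Raïs and Tauvel [20], the polynomial invariants of each $\mathfrak g[z]/(z^m)$ are generated by the $\Phi_j$, $j<m$. ◇

Identify the vacuum module at the critical level with

$$U(\mathfrak g[s])/U(\mathfrak g[s])\mathfrak g=U(s\mathfrak g[s]),$$

where $s$ is the inverse of the loop variable. The Feigin–Frenkel center $\mathfrak z$ is a commutative subalgebra of $U(s\mathfrak g[s])^{\mathfrak g}$, and it contains $c=\sum x_as\cdot x^as$. As a subspace of the quotient, it is stable under $\partial_s$, $s\partial_s$ and $s^2\partial_s$.

By definition, $\mathcal A_\mu$ is the image of $\mathfrak z$ under the homomorphism

$$\mathrm{ev}_\mu:xs^k\mapsto x+\delta_{k1}(\mu,x).$$

In particular, $\mathcal A_{g\mu}=g\cdot\mathcal A_\mu$.

**Lemma A2.** $\mathcal A_\mu\subset S\Psi_\mu(\mathcal G)$.

*Proof.* Let $\varphi:U(s\mathfrak g[s])\to U(\mathfrak g[t])[[z^{-1}]]$ be the substitution $s=(z+t)^{-1}$. For $a\in\mathfrak z$ homogeneous of degree $d$, write $\varphi(a)=\sum_m a_mz^{-d-m}$. Then $c_1=-2\Omega$.

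The map $\varphi$ carries $s^2\partial_s$ to $-\partial_z$. So $\varphi(a)$ commutes with all the derivatives of $\varphi(c)$. For all $j,p\ge0$, this gives

$$\sum_{m=0}^p(m+2)(m+3)\cdots(m+j+1)\,[c_m,a_{p-m}]=0 .$$

By the Vandermonde determinant, each bracket vanishes. Hence all $a_m$ lie in $\mathcal G$.

The map $\Psi_\mu$ factors through $U(\mathfrak t)$, where $\mathfrak t=\mathfrak g[t]/(t^2)$. There only finitely many $a_m$ survive, and their sum is the image of $a$ under $s\mapsto1-t$. Define a homomorphism

$$\eta:U(\mathfrak g[s])\to U(\mathfrak t)\otimes U(\mathfrak g),\qquad xf(s)\mapsto xf(1-t)\otimes1+f(0)\,1\otimes x ,$$

and a linear map $\Pi(y\otimes u)=u\,S\Psi_\mu(y)$. We have just shown that $\Pi\eta(\mathfrak z)\subset S\Psi_\mu(\mathcal G)$. Moreover, $\Pi\eta$ kills $U(\mathfrak g[s])\mathfrak g$.

Let $\tilde a$ be the image of $a$ under $s\mapsto s-1$. By stability under $\partial_s$, it lies in $\mathfrak z+U(\mathfrak g[s])\mathfrak g$. So $\Pi\eta(\tilde a)\in S\Psi_\mu(\mathcal G)$. For $k\ge1$,

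$$\eta\big(x(s-1)^k\big)=(-1)^k(\delta_{k1}\,xt\otimes1+1\otimes x).$$

On the algebra generated by these elements, $\Pi$ is the homomorphism $\chi_\mu\otimes\mathrm{id}$. Therefore $\Pi\eta(\tilde a)=(-1)^d\,\mathrm{ev}_\mu(a)$. ◇

## Bibliography

1. P. Caldero. *On harmonic elements for semi-simple Lie algebras*, Adv. Math. 166 (2002).
2. V. Chari and A. Pressley. *A guide to quantum groups*, Cambridge University Press (1994).
3. V. Chari and A. Pressley. *Weyl modules for classical and quantum affine algebras*, Represent. Theory 5 (2001).
4. C. De Concini and V. G. Kac. *Representations of quantum groups at roots of 1*, Progr. Math. 92 (1990).
5. C. De Concini and C. Procesi. *Quantum groups*, Lecture Notes in Math. 1565 (1993).
6. V. G. Drinfeld. *Quantum groups*, Proc. ICM, Berkeley (1986).
7. V. G. Drinfeld. *On almost cocommutative Hopf algebras*, Leningrad Math. J. 1 (1990).
8. B. Feigin and E. Frenkel. *Affine Kac–Moody algebras at the critical level and Gelfand–Dikii algebras*, Internat. J. Modern Phys. A 7, Suppl. 1A (1992).
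9. B. Feigin, E. Frenkel and L. Rybnikov. *Opers with irregular singularity and spectra of the shift of argument subalgebra*, Duke Math. J. 155 (2010).
10. B. Feigin, E. Frenkel and V. Toledano Laredo. *Gaudin models with irregular singularities*, Adv. Math. 223 (2010).
11. E. Frenkel and N. Reshetikhin. *The q-characters of representations of quantum affine algebras and deformations of W-algebras*, Contemp. Math. 248 (1999).
12. A. M. Gavrilik and A. U. Klimyk. *q-deformed orthogonal and pseudo-orthogonal algebras and their representations*, Lett. Math. Phys. 21 (1991).
13. D. Gurevich and P. Saponov. *Braided Yangians*, J. Geom. Phys. 138 (2019).
14. I. Halacheva, J. Kamnitzer, L. Rybnikov and A. Weekes. *Crystals and monodromy of Bethe vectors*, Duke Math. J. 169 (2020).
15. A. Ilin and L. Rybnikov. *On classical limits of Bethe subalgebras in Yangians*, Transform. Groups 26 (2021).
16. J. C. Jantzen. *Lectures on quantum groups*, Amer. Math. Soc. (1996).
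17. M. Jimbo. *A q-analogue of U(gl(N+1)), Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986).
18. J. Lepowsky. *Algebraic results on representations of semisimple Lie groups*, Trans. Amer. Math. Soc. 176 (1973).
19. A. S. Mishchenko and A. T. Fomenko. *Euler equations on finite-dimensional Lie groups*, Math. USSR-Izv. 12 (1978).
20. M. Raïs and P. Tauvel. *Indice et polynômes invariants pour certaines algèbres de Lie*, J. Reine Angew. Math. 425 (1992).
21. L. Rybnikov. *The argument shift method and the Gaudin model*, Funct. Anal. Appl. 40 (2006).
22. V. V. Shuvalov. *On limits of Mishchenko–Fomenko subalgebras in Poisson algebras of semisimple Lie algebras*, Funct. Anal. Appl. 36 (2002).
23. K. Ueno, T. Takebayashi and Y. Shibukawa. *Gelfand–Zetlin basis for U_q(gl(N+1)) modules*, Lett. Math. Phys. 18 (1989).
24. E. B. Vinberg. *On certain commutative subalgebras of a universal enveloping algebra*, Math. USSR-Izv. 36 (1991).

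Keywords: quantum groups, shift of argument, Gelfand–Tsetlin bases, Gaudin algebra.
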